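\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnonnum}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\comm}{\operatorname{Comm}}
\newcommand{\prelie}{\operatorname{PreLie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\oHT}{\overline{\mathrm{HT}}}
\newcommand{\Hol}{\mathrm{Hol}}

\title{Symmetries of decorated hypertrees}
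\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B. Oger has counted the hypertrees whose edges are decorated by a species. We count those which are invariant under an arbitrary permutation group, also allowing decorations around the vertices. This determines the species of decorated hypertrees up to isomorphism. We then link one of our formulas to the hypertree poset: the part of this poset fixed by any permutation group is, once its minimum is removed, homotopy equivalent to an explicit wedge of spheres.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A hypertree is a connected hypergraph without cycles. The hypertrees on a given set form a poset, which plays a role in the study of automorphisms of free products \cite{McCM,JMcCM}. On $n$ vertices, its homology has rank $(n-1)^{n-2}$, as shown by J. McCammond and J. Meier \cite{McCM}. The action of the symmetric group on this homology was conjectured by F. Chapoton \cite{ChHyp} and established by B. Oger \cite{OgHom}. The weights which occur in these works come from \emph{decorations}: every edge carries a structure of some species $\cS$, and the set of edges around every vertex may carry a structure of a second species $\cR$.

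The main theorem of the article \cite{Og} of B. Oger enumerates edge-decorated hypertrees. If a hypertree with $k$ edges has weight $t^{k-1}$, their total weight on $n$ vertices is
\[
\sum_{k} E_\cS(k,n-1)\,(nt)^{k-1},
\]
where $E_\cS(k,n-1)$ counts the partitions of $n-1$ points into $k$ blocks, each carrying a structure of the derivative $\cS'$. There are companion formulas for the rooted, pointed and hollow variants. These formulas give the size of an $\sym_n$-set, but not the action. Characters are computed in \cite{Og} for two particular decorations.

In this article, we determine the action completely, for all decorations. A finite $\sym_n$-set is determined by its \emph{marks}, that is, by the numbers of points fixed by all the subgroups of $\sym_n$. Its size and its character only record the trivial subgroup and the cyclic subgroups. We therefore count the decorated hypertrees which are invariant under an arbitrary group.

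Let a finite group $G$ act on a set $V$ of at least two vertices. Write $f_H$ for the number of vertices fixed by a subgroup $H$, and $f=f_G$. Let $\pi$ be a $G$-invariant partition of a stable subset of $V$. We denote by $k_H(\pi)$ the number of orbits of blocks whose stabilizer is conjugate to $H$, and by $m_H(\pi)$ the number of vertices fixed by $H$ which lie in a block with stabilizer $H$. We set
\[
\beta(\pi)=\prod_{(H)\neq(G),\ k_H(\pi)>0} f_H^{\,k_H(\pi)-1}\bigl(f_H-m_H(\pi)\bigr),
\]
where $(H)$ runs over conjugacy classes of subgroups. Finally, $E_\cS(\pi)$ is the number of $G$-invariant ways to put an $\cS'$-structure on every block of $\pi$. Our main enumerative result for edge decorations is Theorem \ref{main}:

\begin{thmnonnum}
Let $N$, $N^r$ and $N^h$ be the total weights of the $G$-invariant $\cS$-edge-decorated hypertrees, rooted hypertrees and hollow hypertrees on $V$. If $G$ fixes a vertex $r$, then
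\[
N=\sum_{\pi} E_\cS(\pi)\,f^{\,k_G(\pi)-1}\beta(\pi)\,t^{|\pi|-1},
\]
where $\pi$ runs over the invariant partitions of $V-\{r\}$. If $G$ fixes no vertex, then
\[
N=\sum_{\pi} \bigl|\cS(b_0)^G\bigr|\,E_\cS(\pi-\{b_0\})\,\beta(\pi)\,t^{|\pi|-1},
\]
where $\pi$ runs over the invariant partitions of $V$ with exactly one stable block $b_0$. In both cases $N^r=fN$, and $N^h$ is the first sum, taken over the invariant partitions of $V$ with at least one stable block.
\end{thmnonnum}

For the trivial group we have $\beta=1$, and this is the theorem of \cite{Og}. Theorem \ref{main} also covers the edge-pointed variants and linear species. To prove it, we count the invariant box trees of \cite{Og}, one conjugacy class of stabilizers at a time. Theorem \ref{bi} then gives the marks of all five types of \emph{bi-decorated} hypertrees, for arbitrary $\cS$ and $\cR$. It rests on a Lagrange inversion formula for marks.

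Several special cases were already within reach. For the trivial group, hypertrees with prescribed valencies and edge sizes have been counted, see \cite{OgHook} and the references given there. For a cyclic group, the enriched rooted trees fixed by a permutation were counted by G. Labelle \cite{Lab}; see also \cite{BD} for ordinary trees. The Lagrange inversion for cycle index series of I. Gessel and G. Labelle \cite{GL} can be applied to the functional equations of \cite{Og}, and the cyclic case of Proposition \ref{lagrange} is their formula. For a general group and ordinary trees, A. Ortiz-Aquino and M. Gabbard \cite{OAG} have recently expressed the number of invariant spanning trees of a graph by a determinant. They pass to a quotient digraph, as we do in Lemma \ref{types}. To our knowledge, the enumeration of hypertrees, decorated or not, under a non-cyclic group is new.

\medskip

Our next aim is to apply these results to the hypertree poset. For the decoration $\widehat{\prelie}$, the sum over partitions becomes a product. We prove that the constant term of this product counts spheres (Theorem \ref{spheres}). Let $n_H$ be the number of orbits of vertices with stabilizer conjugate to $H$, and $s_H$ the number of vertices with stabilizer $H$. The poset of $G$-invariant hypertrees with at least two edges is contractible if $f=1$. Otherwise, it is homotopy equivalent to a wedge of
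\[
\Bigl|(f-1)^{f-2}\prod_{(H)\neq(G),\ n_H>0}(f_H-1)^{n_H-1}(f_H-s_H-1)\Bigr|
\]
spheres of the same explicit dimension. The trivial group gives back the number $(n-1)^{n-2}$, and the cyclic groups give back the character found in \cite{OgHom}. We also obtain the equivariant homotopy type of the poset under $\sym_{n-1}$.

\medskip

The sections are arranged as follows. We set up decorations and their marks in \S1, and we count invariant edge-decorated hypertrees in \S2. Two product formulas are derived in \S3. Bi-decorated hypertrees are treated in \S4 and the hypertree poset in \S5. The topological facts that we use are collected in \S6.

All groups and all sets on which they act are finite. We write $G_w$ for a stabilizer, $W^G$ for a set of fixed points and $\Nor_G(H)$ for a normalizer. A product over $w\in W/G$ runs over representatives of the orbits. An orbit has \emph{type} $H$ if its stabilizers are conjugate to $H$. The set of partitions of $W$ is $\Pi(W)$, and $0^0=1$. For species, we refer to \cite{BLL}.

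\section{Description and relations of invariant decorated hypertrees}

In this section, we define the numbers that we want to compute. We fix a group $G$ acting on a set $V$ with $|V|\geq2$, and we keep the notation $f$, $f_H$, $n_H$, $s_H$, $k_H$, $m_H$ and $\beta$ of the introduction.

\subsection{Hypertrees and their variants}

\begin{defi}
A \emph{hypertree} $\tau$ on $V$ is a set of subsets of $V$ of size at least two, called \emph{edges}, such that the bipartite incidence graph on $V\sqcup\tau$ is a tree. We write $\tau_v$ for the set of edges containing $v$.

A \emph{rooted}, \emph{edge-pointed} or \emph{rooted edge-pointed} hypertree has in addition a distinguished vertex, edge, or incident pair of a vertex and an edge. A \emph{hollow} hypertree on $V$ is a hypertree on $V\sqcup\{\#\}$ in which $\#$ lies in a single edge, the \emph{hollow edge}.
\end{defi}

The group $G$ acts on all these objects, fixing $\#$. In a rooted or hollow hypertree, the \emph{petiole} of an edge is its vertex closest to the root or to $\#$.

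\subsection{Decorations and their marks}

Given species $\cS$ and $\cR$, a \emph{bi-decorated hypertree} is a hypertree $\tau$ with an element of $\prod_{e\in\tau}\cS(e)\times\prod_{v\in V}\cR(\tau_v)$. For linear species, one takes tensor products and then the direct sum over $\tau$. The following notion handles both situations.

\begin{defi}
A \emph{$G$-weight} $\cF$ assigns an element $\cF(K,U)$ of a commutative $\mathbb{Q}$-algebra to every subgroup $K\leq G$ and every $K$-set $U$. It must be invariant under isomorphisms of $K$-sets and under conjugation of the pair $(K,U)$ by $G$. Its \emph{derivative} is $\cF'(K,U)=\cF(K,U\sqcup\{\bullet\})$, where $\bullet$ is a fixed point.
\end{defi}

\begin{defi}
Let $\cS$ and $\cR$ be $G$-weights, with $\cS(K,U)=0$ for $|U|\leq1$. We set
\begin{equation}\label{defN}
N=N(G,V)=\sum_{\tau}t^{|\tau|-1}\prod_{e\in\tau/G}\cS(G_e,e)\prod_{v\in V/G}\cR(G_v,\tau_v),
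\end{equation}
where $\tau$ runs over the $G$-invariant hypertrees on $V$. The same sum over the invariant rooted, edge-pointed, rooted edge-pointed and hollow hypertrees defines $N^r$, $N^e$, $N^{re}$ and $N^h$. The \emph{edge-decorated} case is $\cR=1$.
\end{defi}

The condition on $\cS$ is only a normalization, since edges have at least two vertices.

\begin{exple}\label{exweights}
A species $\cF$ gives the $G$-weight $\cF(K,U)=|\cF(U)^K|$. An invariant decoration is specified by choosing, on one edge and one vertex in each orbit, a structure fixed by the stabilizer. Hence \eqref{defN} counts the $G$-invariant bi-decorated hypertrees.

If $G$ is generated by a permutation $\sigma$, a linear species $\cF$ gives the $G$-weight whose value on $(K,U)$ is the trace of $\sigma^{[G:K]}$ on $\cF(U)$. When $\sigma$ permutes $d$ tensor factors cyclically, its trace on their product is the trace of $\sigma^d$ on one factor. Hence \eqref{defN} is then the value at $\sigma$ of the graded character of bi-decorated hypertrees.
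\end{exple}

\subsection{Relations}

The dissymmetry principle takes the following form.

\begin{prop}\label{dissym}
An invariant hypertree with $k$ stable edges has $f+k-1$ fixed incident pairs. If $f=0$, then $k=1$. Consequently
\[
N^r=fN,\qquad N+N^{re}=N^r+N^e,
\]
and for $f=0$ we have $N^e=N$ and $N^{re}=0$.
\end{prop}

\begin{proof}
The group preserves the centre of the incidence tree and its bipartition, so it fixes a node. It also fixes the path between any two fixed nodes. The $f+k$ fixed nodes thus form a non-empty subtree, which has $f+k-1$ edges. If $f=0$, this subtree has no edge, so $k=1$.
\end{proof}

\section{Counting invariant edge-decorated hypertrees using box trees}

In this section $\cR=1$. We first count invariant box trees, and then deduce the main formulas.

\subsection{Invariant box trees}

A map $g:W\to W\sqcup\{*\}$ is \emph{acyclic} if the iterates of every point reach $*$. Such maps are the parent maps of the rooted forests on $W$. We will use the weighted form of Cayley's formula \cite[\S5.3]{Stan}: for $W=\{1,\dots,k\}$ with $k\geq1$,
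\begin{equation}\label{cayley}
\sum_{g\text{ acyclic}}\ \prod_{i=1}^k y_{g(i)}=y_*\,(y_*+y_1+\dots+y_k)^{k-1}.
\end{equation}

Let now $W$ be a $G$-set and $g:W\to W\sqcup\{*\}$ a $G$-map. Let $O_H$ be the set of orbits of type $H$ in $W$. We define $g_H:O_H\to O_H\sqcup\{*\}$ by sending an orbit to its image if this image belongs to $O_H$, and to $*$ otherwise.

\begin{lem}\label{types}
The map $g$ is acyclic if and only if all the maps $g_H$ are acyclic.
\end{lem}

\begin{proof}
We have $G_w\leq G_{g(w)}$ for every $w$. All the points of a cycle of $g$ therefore have the same stabilizer $H$, and their orbits form a cycle of $g_H$. Conversely, if the orbit of $w$ lies on a cycle of $g_H$, the iterates of $w$ never reach $*$.
\end{proof}

\begin{defi}[after \cite{Og}]
Let $L$ be a $G$-set, $L_0$ a stable subset and $\pi$ an invariant partition of $L-L_0$. A \emph{box tree} on $\pi$ with root $L_0$ is a map $q:\pi\to L$ such that the following map $\pi\to\pi\sqcup\{*\}$ is acyclic: a block $b$ goes to the block containing $q(b)$, or to $*$ if $q(b)\in L_0$. The box tree is \emph{invariant} if $q$ is a $G$-map.
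\end{defi}

For $H\leq G$ and $v\in L^H$, let $x_{v,H}$ be variables such that $x_{\gamma v,\gamma H\gamma^{-1}}=x_{v,H}$ for $\gamma\in G$. Let $X_H$ be the sum of the $x_{v,H}$ over $v\in L^H$. Let $M_H$ be the same sum restricted to the $v$ lying in a block of $\pi$ with stabilizer $H$.

\begin{prop}\label{box}
The invariant box trees $q$ on $\pi$ with root $L_0$ satisfy
\[
\sum_q\ \prod_{b\in\pi/G}x_{q(b),G_b}=\prod_{(H),\ k_H(\pi)>0}X_H^{\,k_H(\pi)-1}(X_H-M_H).
\]
\end{prop}

\begin{proof}
By Lemma \ref{types}, the restrictions of $q$ to the blocks of different types can be chosen independently. Fix $H$ with $k=k_H(\pi)>0$. In the $k$ orbits of type $H$, choose blocks $b_1,\dots,b_k$ with stabilizer $H$. A $G$-map from these orbits to $L$ is an arbitrary choice of $q(b_1),\dots,q(b_k)$ in $L^H$.

Let $y_j$ be the sum of the $x_{v,H}$ over the $v\in L^H$ lying in a block of the orbit of $b_j$. Let $y_*$ be the sum over the remaining $v\in L^H$. The acyclic choices then have total weight \eqref{cayley}, and $y_*+y_1+\dots+y_k=X_H$. The stabilizer of a block which meets $L^H$ contains $H$, so it is conjugate to $H$ only if it equals $H$. Hence $y_1+\dots+y_k=M_H$.
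\end{proof}

\subsection{Enumeration of invariant decorated hypertrees}

For an invariant partition $\pi$, we set
\[
E_\cS(\pi)=\prod_{b\in\pi/G}\cS'(G_b,b).
\]
For a species, this is the number used in the introduction.

\begin{thm}\label{main}
Let $\cS$ be a $G$-weight and $\cR=1$. If $G$ fixes a vertex $r$, then
\begin{equation}\label{Nfix}
N=\sum_{\pi\in\Pi(V-\{r\})^G}E_\cS(\pi)\,f^{\,k_G(\pi)-1}\beta(\pi)\,t^{|\pi|-1}.
\end{equation}
The numbers $N^r$, $N^e$ and $N^{re}$ are obtained by multiplying the term indexed by $\pi$ by $f$, $k_G(\pi)$ and $f+k_G(\pi)-1$ respectively.

If $G$ fixes no vertex, then $N^r=N^{re}=0$ and
\begin{equation}\label{Nfree}
N=N^e=\sum_{\pi\in\Pi(V)^G,\ k_G(\pi)=1}\cS(G,b_0)\,E_\cS(\pi-\{b_0\})\,\beta(\pi)\,t^{|\pi|-1},
\end{equation}
where $b_0$ is the stable block of $\pi$. In both cases,
\begin{equation}\label{Nhol}
N^h=\sum_{\pi\in\Pi(V)^G,\ k_G(\pi)\geq1}E_\cS(\pi)\,f^{\,k_G(\pi)-1}\beta(\pi)\,t^{|\pi|-1}.
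\end{equation}
\end{thm}

\begin{proof}
We apply Proposition \ref{box} with $L=V$ and all variables equal to $1$.
\begin{itemize}
\item Suppose that $r$ is fixed, and root every hypertree at $r$. We use the decomposition of \cite[\S2.2]{Og}. Removing its petiole from every edge gives a partition $\pi$ of $V-\{r\}$, and the petioles give a box tree $q$ on $\pi$ with root $\{r\}$. Conversely, for any such pair, the sets $b\cup\{q(b)\}$ are the edges of a hypertree. This bijection commutes with $G$, so the hypertree is invariant if and only if $\pi$ and $q$ are.

In that case the edge $e=b\cup\{q(b)\}$ has stabilizer $G_b$, which fixes $q(b)$. Thus $\cS(G_e,e)=\cS'(G_b,b)$, and the hypertree contributes $E_\cS(\pi)t^{|\pi|-1}$, whatever $q$ is. In the number of choices of $q$, the proper subgroups give the factor $\beta(\pi)$. Every fixed vertex other than $r$ lies in a stable block, so $X_G=f$ and $M_G=f-1$. The class of $G$ therefore gives $f^{k_G(\pi)-1}$ if $k_G(\pi)>0$. If $k_G(\pi)=0$, then $f=1$ and this expression is still correct. This proves \eqref{Nfix}. The hypertree has $k_G(\pi)$ stable edges, and Proposition \ref{dissym} gives the pointed variants.

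\item Suppose that $f=0$. An invariant hypertree has a unique stable edge $b_0$. Remove from every other edge its vertex closest to $b_0$. As before, we obtain bijectively an invariant partition $\pi$ of $V$ whose only stable block is $b_0$, and an invariant box tree on $\pi-\{b_0\}$ with root $b_0$. There are $\beta(\pi)$ such box trees, which gives \eqref{Nfree}.

\item An invariant hollow hypertree corresponds in the same way to an invariant partition $\pi$ of $V$, a stable block $b_0$ and an invariant box tree on $\pi-\{b_0\}$ with root $b_0$. Its hollow edge is $b_0\cup\{\#\}$, and it contributes $E_\cS(\pi)t^{|\pi|-1}$. If $k_G(\pi)=1$, there are $\beta(\pi)$ box trees. If $k_G(\pi)\geq2$, there are $|b_0^G|\,f^{k_G(\pi)-2}\beta(\pi)$ of them. The numbers $|b_0^G|$ add up to $f$ over the stable blocks, which gives \eqref{Nhol}.\qedhere
\end{itemize}
\end{proof}

\begin{exple}
Take undecorated hypertrees and the Klein group $G$, with subgroups $A$, $B$, $C$ of order two. Let $V_1=G/A\sqcup G/B\sqcup G/C$, and let $V_2$ consist of a free orbit and two fixed points. In both actions, each non-trivial element has cycle type $2^21^2$.

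On $V_1$, a block which is not stable has stabilizer $H\in\{A,B,C\}$, and then $m_H=f_H=2$ and $\beta=0$. Hence $N(G,V_1)=1$. On $V_2-\{r\}$, there are six invariant partitions. One has a single block. In the others, the fixed point is alone and the free orbit forms one block, two blocks (in three ways) or four blocks. We find $N(G,V_2)=1+2t+6t^2+2t^4$. The answer thus depends on more than the cycle types of the elements of $G$.
\end{exple}

\subsection{Refinement by the automorphism group}

\begin{cor}\label{molecular}
Let $\cS$ be a species and $G\leq\sym_V$. The isomorphism classes of $\cS$-edge-decorated hypertrees on $V$ whose automorphism group is conjugate to $G$ have total weight
\[
\frac{1}{[\Nor_{\sym_V}(G):G]}\sum_{G\leq K\leq\sym_V}\mu(G,K)\,N(K,V),
\]
where $\mu$ is the M\"obius function of the lattice of subgroups. The same holds for the four variants. In particular, Theorem \ref{main} determines these five species up to isomorphism.
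\end{cor}

\begin{proof}
By M\"obius inversion, the sum counts the structures with stabilizer exactly $G$. An orbit isomorphic to $\sym_V/G$ contains $[\Nor_{\sym_V}(G):G]$ of them.
\end{proof}

\section{Two cases with a product formula}

\subsection{Trees}

Let $\cS(K,U)$ be $1$ if $|U|=2$ and $0$ otherwise, and let $t=1$. In Theorem \ref{main}, all the blocks are then singletons, except $b_0$, which is an orbit of size two. For $f>0$ and $f=0$ respectively, the number of invariant trees on $V$ is
\[
f^{f-2}\prod_{(H)\neq(G)}f_H^{n_H-1}(f_H-s_H)
\qquad\text{and}\qquad
\sum_{[G:I]=2}f_I^{n_I-1}\prod_{(H)\neq(I)}f_H^{n_H-1}(f_H-s_H).
\]
Here $I$ and $H$ run only over stabilizers of vertices, and we have used $f_I=2n_I$. These formulas evaluate the count of \cite{OAG} for the complete graph and an arbitrary group.

\subsection{$\widehat{\prelie}$-decorated hypertrees}

The derivative of the linear species $\widehat{\prelie}$ is the species $\prelie$ of rooted trees. We extend its character to all groups.

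\begin{defi}\label{defP}
Let $U$ be a $K$-set with $|U|\geq2$. If $K$ fixes a point $u$, let $\cP(K,U)$ be the number of $K$-invariant rooted trees on $U-\{u\}$. Otherwise, let
\[
\cP(K,U)=\sum_F(-1)^{\text{number of orbits of roots of }F},
\]
where $F$ runs over the $K$-invariant rooted forests on $U$.
\end{defi}

For cyclic groups, $\cP$ is the weight attached to $\widehat{\prelie}$ in Example \ref{exweights}. This is clear when there is a fixed point. In general, the cycle index series of $\widehat{\prelie}$ agrees in degrees at least two with $p_1\prelie+p_1/\prelie$, by \cite[(50)]{ChAOp}; see \cite[\S3.1.5]{Og}. Only the second term involves permutations without fixed points. It equals $\exp(-\sum_k p_k\circ\prelie/k)$, which counts invariant forests with a sign for each cycle of trees.

\begin{prop}\label{prelie}
Set $u_H=1+t^{[G:H]}$. For $\cS=\cP$, $\cR=1$ and every $G$-set $V$,
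\[
N=\bigl((1+t)f-1\bigr)^{f-2}\prod_{(H)\neq(G),\ n_H>0}(u_Hf_H-1)^{n_H-1}\bigl(u_H(f_H-s_H)-1\bigr).
\]
\end{prop}

\begin{proof}
We use the two-coloured trees of \cite[\S3.1.2]{Og}, with arcs directed towards the roots.

Suppose that $r$ is fixed. In the decomposition $(\pi,q)$, every block $b$ carries a rooted tree. Colour its arcs blue and join its root to $q(b)$ by a red arc. This shows that $tN$ counts the invariant two-coloured trees rooted at $r$ in which all arcs ending at $r$ are red, with a weight $t$ for each red arc. We apply Proposition \ref{box} to the partition of $V-\{r\}$ into singletons. The arcs leaving an orbit of type $H$ all have the same colour, so we take $x_{v,H}=u_H$ for $v\neq r$ and $x_{r,H}=u_H-1$. Then $X_H=u_Hf_H-1$, and $M_H=u_Hs_H$ for $H\neq G$. The class of $G$ contributes $t((1+t)f-1)^{f-2}$ if $f\geq2$. If $f=1$, it contributes $1$, which is the same expression.

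Suppose that $f=0$. The stable edge carries a signed forest, which we also colour blue. The stable edge is recovered as the set of vertices joined to a root by a blue path. Thus $N$ counts all invariant two-coloured rooted forests on $V$, with a weight $t$ for each red arc and $-1$ for each orbit of roots. We apply Proposition \ref{box} with $L=V\sqcup\{*\}$, $L_0=\{*\}$, $x_{v,H}=u_H$ for $v\in V$, and $x_{*,H}=-1$. The values of $X_H$ and $M_H$ are as before, and the first factor of the statement is $(-1)^{-2}=1$.
\end{proof}

The constant term of $N$ comes from the hypertree with one edge. Hence, for $f\neq1$,
\begin{equation}\label{Pproduct}
\cP(G,V)=(f-1)^{f-2}\prod_{(H)\neq(G),\ n_H>0}(f_H-1)^{n_H-1}(f_H-s_H-1).
\end{equation}
For $f=1$ we have $\cP(G,V)=0$, because the root of an invariant tree is fixed.

For a permutation with a fixed point, Proposition \ref{prelie} gives the character found in \cite[\S3.1.5]{Og}. In the arXiv text of that article, the cycle index series of unrooted hypertrees is summed only over such permutations. The other terms must be included, with the same formula: for a transposition of two vertices, the value is $-1$.

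\section{Generalization: bi-decorated hypertrees}

When $\cR$ is arbitrary, the contribution of a hypertree depends on its box tree. We keep track of it with an analogue of the cycle index series.

\subsection{Series of marks}

We take one variable $p_H$ for each conjugacy class of subgroups of $G$. For $K\leq G$ and a $K$-set $U$, we write $p^U=\prod_{u\in U/K}p_{K_u}$. If a $G$-set $W$ has $n_H(W)$ orbits of type $H$, then
\[
|\Aut_GW|=\prod_{(H)}n_H(W)!\,[\Nor_G(H):H]^{n_H(W)}.
\]

\begin{defi}
The \emph{series of marks} of a $G$-weight $\cF$ at $K\leq G$ is
\[
Z^K_\cF=\sum_U\cF(K,U)\,\frac{p^U}{|\Aut_KU|},
\]
where $U$ runs over the isomorphism classes of $K$-sets. If $\cA$ is a $G$-weight which vanishes on the empty set, we define
\[
(\cF\circ\cA)(K,U)=\sum_{\pi\in\Pi(U)^K}\cF(K,\pi)\prod_{b\in\pi/K}\cA(K_b,b).
\]
\end{defi}

Generating series indexed by $G$-sets have been studied by T. Yoshida \cite{Yos}. The exponent of $p_K$ in $p^U$ is $|U^K|$, and it follows that $Z^K_{\cF'}=\partial Z^K_\cF/\partial p_K$. If $Y=(Y_H)$ is a family of series without constant term, $Z^K_\cF(Y)$ denotes the result of substituting $Y_H$ for every $p_H$.

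\begin{lem}\label{series}
Let $U$ and $W$ be $G$-sets, and let a $G$-weight $\cF_w$ be given for each $w\in W/G$. The sum over all $G$-maps $g:U\to W$ satisfies
\begin{equation}\label{maps}
\sum_g\ \prod_{w\in W/G}\cF_w\bigl(G_w,g^{-1}(w)\bigr)=|\Aut_GU|\;[p^U]\prod_{w\in W/G}Z^{G_w}_{\cF_w}.
\end{equation}
Moreover, $Z^K_{\cF\circ\cA}=Z^K_\cF(Z_\cA)$, where $Z_\cA=(Z^H_\cA)_H$.
\end{lem}

\begin{proof}
The group $\Aut_GU$ acts on the maps $g$ by precomposition. Its orbits correspond to the families of isomorphism classes of $G_w$-sets $U_w=g^{-1}(w)$ such that $\bigsqcup_w G\times_{G_w}U_w\cong U$, that is, such that $\prod_wp^{U_w}=p^U$. The stabilizer of $g$ is $\prod_w\Aut_{G_w}U_w$. This gives \eqref{maps}.

An invariant partition of a $K$-set $U$ which is isomorphic to $W$ comes from exactly $|\Aut_KW|$ surjective $K$-maps $U\to W$. Apply \eqref{maps} to the group $K$ with all weights equal to $\cA$, so that only surjections contribute. Multiply by $\cF(K,W)/|\Aut_KW|$, sum over $W$, and identify the variables of subgroups which are conjugate in $G$. This gives the second assertion.
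\end{proof}

\subsection{Lagrange inversion for marks}

\begin{prop}\label{lagrange}
Let $\cF$ and $\cA$ be any $G$-weights, and set $\Phi_H=Z^H_\cA$. For a $G$-set $W$ and a series $\Psi$, define
\begin{equation}\label{Lambda}
\Lambda_W(\Psi)=|\Aut_GW|\;[p^W]\ \Psi\prod_{(H),\ n_H(W)>0}\Phi_H^{\,n_H(W)-1}\Bigl(\Phi_H-p_H\frac{\partial\Phi_H}{\partial p_H}\Bigr).
\end{equation}
Then the sum over the acyclic $G$-maps $g:W\to W\sqcup\{*\}$ satisfies
\[
\sum_g\cF\bigl(G,g^{-1}(*)\bigr)\prod_{w\in W/G}\cA\bigl(G_w,g^{-1}(w)\bigr)=\Lambda_W(Z^G_\cF).
\]
\end{prop}

\begin{proof}
Consider first a map $\varphi:\{1,\dots,k\}\to\{1,\dots,k,*\}$ which sends $j$ points to $*$. Compare the coefficients of $\prod_iy_{\varphi(i)}$ in \eqref{cayley} and in $(y_*+y_1+\dots+y_k)^k$. We see that the acyclic maps form a proportion $j/k$ of the maps with the same fibre sizes as $\varphi$. Equivalently, $\varphi\circ\alpha$ is acyclic for a proportion $j/k$ of the permutations $\alpha$.

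Now let $g:W\to W\sqcup\{*\}$ be any $G$-map, and let $\omega(g)$ be the summand in the statement. Let $c_H(g)$ be the number of orbits in $O_H$ whose image is in $O_H$. The morphism $\Aut_GW\to\prod_{(H)}\sym_{O_H}$ is onto. By Lemma \ref{types}, the proportion of the $\alpha\in\Aut_GW$ for which $g\circ\alpha$ is acyclic is therefore $\prod_{(H)}(1-c_H(g)/n_H(W))$, taken over the types which occur in $W$. Since $\omega(g\circ\alpha)=\omega(g)$, averaging over $\alpha$ gives
\[
\sum_{g\text{ acyclic}}\omega(g)=\sum_{\text{all }g}\omega(g)\prod_{(H)}\Bigl(1-\frac{c_H(g)}{n_H(W)}\Bigr).
\]
The number $c_H(g)$ is the sum of the $|g^{-1}(w)^{G_w}|$ over the $n_H(W)$ representatives $w$ of type $H$. Expand the product and apply \eqref{maps} to each term. Multiplying the weight at $w$ by the number of fixed points of its fibre replaces the factor $\Phi_H$ at $w$ by $p_H\,\partial\Phi_H/\partial p_H$. The type $H$ thus contributes $\Phi_H^{n_H(W)}-\Phi_H^{n_H(W)-1}p_H\,\partial\Phi_H/\partial p_H$, as required.
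\end{proof}

\subsection{Enumeration of invariant bi-decorated hypertrees}

\begin{thm}\label{bi}
Let $\cS$ and $\cR$ be $G$-weights. Set
\[
Y_H=t^{[G:H]}Z^H_{\cS'},\qquad \Phi_H=Z^H_{\cR'}(Y),
\]
and define $\Lambda_W$ by \eqref{Lambda}. Then
\[
N^e=\Lambda_V(Z^G_\cS),\qquad N^h=\Lambda_V(Z^G_{\cS'}),\qquad N^{re}=\Lambda_V(p_GZ^G_{\cS'}),\qquad N^r=fN,
\]
and
\[
N=\begin{cases}
t^{-1}\Lambda_{V-\{r\}}\bigl(Z^G_\cR(Y)\bigr)&\text{if $G$ fixes a vertex $r$,}\\[2pt]
\Lambda_V(Z^G_\cS)&\text{if $G$ fixes no vertex.}
\end{cases}
\]
\end{thm}

\begin{proof}
Let $\cS'_t(K,U)=t^{[G:K]}\cS'(K,U)$ and $\cA=\cR'\circ\cS'_t$. By Lemma \ref{series}, we have $Z^H_\cA=\Phi_H$.
\begin{itemize}
\item Take an invariant edge-pointed hypertree, and direct its incidence tree towards the pointed edge. Set $g(v)=*$ if $v$ lies in the pointed edge. Otherwise, let $g(v)$ be the next vertex on the path from $v$ to that edge. This is an acyclic $G$-map. The edges directed into a vertex $v$, with $v$ removed, form a $G_v$-invariant partition $\rho_v$ of $g^{-1}(v)$. The hypertree is equivalent to the data of $g$, with $|g^{-1}(*)|\geq2$, and of the $\rho_v$ for $v\in V/G$.

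As a $G_v$-set, $\tau_v$ is $\rho_v\sqcup\{\bullet\}$. The orbits of non-pointed edges correspond to the pairs $(v,b)$ with $v\in V/G$ and $b\in\rho_v/G_v$. The edge $b\cup\{v\}$ has stabilizer $G_b\leq G_v$, and its orbit contributes $\cS'_t(G_b,b)$. Summing over the $\rho_v$, we obtain $\cS(G,g^{-1}(*))\prod_{v\in V/G}\cA(G_v,g^{-1}(v))$. Proposition \ref{lagrange} now gives $N^e$.

\item For hollow hypertrees, the only change is that $U=g^{-1}(*)$ has weight $\cS'(G,U)$. For rooted edge-pointed hypertrees, it has weight $|U^G|\,\cS(G,U)$, whose series is $p_GZ^G_{\cS'}$.

\item If $r$ is fixed, direct the incidence tree towards $r$ and let $r$ play the role of $*$. Its fibre is now partitioned by the edges of $\tau_r$, and has weight $\cR\circ\cS'_t$. Every edge carries a factor $t$, so Proposition \ref{lagrange} on $V-\{r\}$ gives $tN$. The remaining formulas follow from Proposition \ref{dissym}.\qedhere
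\end{itemize}
\end{proof}

Corollary \ref{molecular} applies to these numbers without change. The five species of bi-decorated hypertrees are thus determined up to isomorphism as well.

\section{Link with the hypertree poset}

We order the set $\HT(V)$ of hypertrees on $V$ by declaring $\tau\leq\tau'$ when every edge of $\tau'$ lies in an edge of $\tau$. The minimum $\hat0$ has one edge, and we set $\oHT(V)=\HT(V)-\{\hat0\}$. The labels (T1) to (T6) refer to \S\ref{reminder}.

Removing a vertex $v$ from the incidence tree of $\tau$ gives a partition $\pi_v(\tau)$ of $V-\{v\}$, with one block for each edge of $\tau_v$. The following description of the poset is essentially \cite[Lemma 2.5]{McCM}.

\begin{lem}\label{intervals}
\begin{enumerate}
\item We have $\tau\leq\tau'$ if and only if $\pi_v(\tau')$ refines $\pi_v(\tau)$ for every $v$.
\item Every family of coarsenings of the $\pi_v(\tau)$ comes from a unique element of $[\hat0,\tau]$.
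\item Meets exist, and $\pi_v(\tau\wedge\tau')$ is the finest common coarsening of $\pi_v(\tau)$ and $\pi_v(\tau')$.
\item Restriction to the edges identifies $\HT(V)_{\geq\tau}$ with $\prod_{e\in\tau}\HT(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tau\leq\tau'$, a walk avoiding $v$ in $\tau'$ gives one in $\tau$. Conversely, a set of vertices lies in an edge exactly when no two of them are separated by a third vertex. This proves (1). Merging two edges at $v$ merges two blocks of $\pi_v$ and leaves the other $\pi_w$ unchanged, which proves (2). Statement (3) follows from (1) and (2). Statement (4) is \cite[Lemma 2.5(b)]{McCM}.
\end{proof}

\subsection{Characteristic polynomials of the fixed subposets}

Let $\comm$ be the $G$-weight equal to $1$ on non-empty sets and to $0$ on the empty set. The formula for $|\Aut_KU|$ gives
\[
Z^K_{\comm}=\exp\Bigl(\sum_{H\leq K}\frac{p_H}{[K:H]}\Bigr)-1.
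\]

\begin{prop}
Let $\mu_G$ be the M\"obius function of $\HT(V)^G$. The polynomial $\sum_{\tau\in\HT(V)^G}\mu_G(\hat0,\tau)\,t^{|\tau|-1}$ is the number $N$ of Theorem \ref{bi} for
\[
Z^K_\cS=Z^K_{\comm}-p_K,\qquad Z^K_\cR=\sum_{H\leq K}\frac{\mu(H,K)}{[K:H]}\log(1+p_H).
\]
In this case $Y_H=t^{[G:H]}Z^H_{\comm}$ and $\Phi_H=1/(1+Y_H)$.
\end{prop}

\begin{proof}
Let $\cR(K,U)$ be the M\"obius number of the lattice $\Pi(U)^K$, with $\cR(K,\emptyset)=0$. By Lemma \ref{intervals}, the interval $[\hat0,\tau]^G$ is the product of the lattices $\Pi(\tau_v)^{G_v}$ over $v\in V/G$. Hence the polynomial is \eqref{defN}, with $\cS=1$ on every edge.

The defining recursion of the M\"obius function says that $(\cR\circ\comm)(K,U)$ is $1$ if $|U|=1$ and $0$ otherwise. Thus $Z^K_\cR(Z_{\comm})=p_K$. This determines $Z^K_\cR$, because the substitution has a unitriangular linear part. The stated series satisfies this equation, by M\"obius inversion of $|K|\log(1+Z^K_{\comm})=\sum_{H\leq K}|H|\,p_H$.
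\end{proof}

\subsection{Hollow hypertrees and the complex of forests}

Let $|U|\geq2$. In this subsection, forests are rooted forests on $U$ with at least one arc. They are the faces of a simplicial complex $\Delta(U)$, whose vertices are the arcs; this complex was studied by D. Kozlov \cite{Koz}. Let $\Delta^-(U)$ be the subcomplex of forests with at least two roots.

Let $\Hol(U)\subseteq\oHT(U\sqcup\{\#\})$ be the set of hollow hypertrees other than $\hat0$. Let $\Hol^-(U)$ consist of those whose hollow edge contains at least two elements of $U$. Both are lower ideals of $\oHT(U\sqcup\{\#\})$.

\begin{prop}\label{holforest}
There is an $\sym_U$-equivariant map of pairs
\[
\bigl(|\Hol(U)|,|\Hol^-(U)|\bigr)\longrightarrow\bigl(\Delta(U),\Delta^-(U)\bigr)
\]
which, for every $G\leq\sym_U$, induces homotopy equivalences on the $G$-fixed points of both members.
\end{prop}

The intermediate space $C$ in the proof is adapted from the diagonal complex of forests of J. Griffin \cite{Gri}.

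\begin{proof}
We work in the simplex of non-negative matrices $x=(x_{vw})_{v,w\in U}$ with zero diagonal and sum $1$. Non-zero matrices are tacitly rescaled to have sum $1$. We realize the open face $\Delta_F^\circ$ of $\Delta(U)$ as the set of matrices such that $x_{vw}>0$ exactly when $v$ is the parent of $w$ in $F$.

\emph{Step 1: a union of simplices.} For a hollow hypertree $\tau$, let $C_\tau$ be the set of matrices such that, for every $v\in U$, the function $w\mapsto x_{vw}$, extended by $x_{v\#}=0$, is constant on the blocks of $\pi_v(\tau)$. It is a simplex, which is empty only for $\tau=\hat0$. By Lemma \ref{intervals}, we have $C_\tau\cap C_{\tau'}=C_{\tau\wedge\tau'}$. Let $C$ and $C^-$ be the unions of the $C_\tau$ over $\Hol(U)$ and $\Hol^-(U)$. Send $\tau$ to the barycentre of $C_\tau$ and extend affinely on chains. This gives an equivariant map of pairs $(|\Hol(U)|,|\Hol^-(U)|)\to(C,C^-)$.

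If $x\in C$ is fixed by $G$, then so is the least $\tau$ such that $x\in C_\tau$. Hence $C^G$ is covered by the non-empty convex sets $C_\tau^G$, for $\tau\in\Hol(U)^G$. Likewise, $|\Hol(U)|^G$ is covered by the cones $|\Hol(U)^G_{\leq\tau}|$, and our map sends each cone to the corresponding convex set. In both covers, an intersection is the member indexed by the meet, or is empty if this meet is $\hat0$. By (T3), we have a homotopy equivalence on fixed points. The same argument applies to $C^-$.

\emph{Step 2: cells indexed by forests.} For a forest $F$, let $\tau_F$ be the hollow hypertree whose edges are the arcs of $F$ and the set made of $\#$ and the roots. Write $C_F=C_{\tau_F}$. A point of $C_F$ is given by numbers $d_c\geq0$ attached to the non-root vertices. Its entry $x_{vw}$ is $d_c$ if $w$ lies in the subtree of a child $c$ of $v$, and $0$ otherwise. Every $\tau\in\Hol(U)$ is below some $\tau_F$ with the same hollow edge: split each other edge into a star at its petiole. So $C$ is the union of the $C_F$, and $C^-$ is their union over the forests with at least two roots.

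Write $F'\preceq F$ if the ancestor relation of $F'$ is contained in that of $F$. Every root of $F$ is then a root of $F'$. The support of a point of the interior $C_F^\circ$ is the strict ancestor relation of $F$, so these interiors are disjoint.

Suppose that $d_c=0$, and let $v$ be the parent of $c$. If $v$ is a root, delete the arc leaving $c$. Otherwise, attach $c$ to the parent of $v$ and give it the number $d_v$. In both cases the matrix is unchanged and the forest decreases strictly. By iteration, the boundary of $C_F$ lies in the union of the $C_{F'}^\circ$ with $F'\prec F$. The faces of $\Delta(U)$ have the same property.

\emph{Step 3: comparison of the cells.} Define
\[
\delta(x)_{vw}=\max\Bigl(0,\ x_{vw}-\max_{v'\neq v}x_{v'w}\Bigr).
\]
Let $x\in C_F^\circ$. Each column of $\delta(x)$ has at most one non-zero entry, in the row of an ancestor. The column of a child of a root is non-zero. Hence $\delta(x)\in\Delta^\circ_{F'}$ for some $F'\preceq F$, and $\delta$ is a continuous equivariant map $(C,C^-)\to(\Delta(U),\Delta^-(U))$.

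Write $p(w)$ for the parent of $w$ in $F$, and set $d=0$ on the roots. The non-zero entries of the column $w$ of $x$ are the numbers $d_c$ along the path from $w$ to its root. Thus $F'=F$ exactly when $d_w>d_{p(w)}$ for every non-root $w$. On this open part of $C_F^\circ$, the map $\delta$ is $(d_w)\mapsto(d_w-d_{p(w)})$. It is a projective isomorphism onto $\Delta_F^\circ$.

We now pass to $G$-fixed points. On both sides, the cells are the fixed parts of the cells indexed by invariant forests, and they are again open simplices. Add them one at a time, in an order compatible with $\preceq$. Let $\delta:A_0\to B_0$ be the map before $F$ is added, and $\delta:A\to B$ the map afterwards. Assume that the first is a homotopy equivalence.

Choose a small closed simplex $D$ of full dimension in $(\Delta_F^\circ)^G$. Its preimage $D'$ in $A$ is a simplex of full dimension in $(C_F^\circ)^G$, mapped homeomorphically onto $D$. The complements of the interiors of $D'$ and $D$ retract by radial deformations onto $A_0$ and $B_0$. So $\delta$ is a homotopy equivalence between these complements, and by (T3) between $A$ and $B$. This induction proves that $C^G\to\Delta(U)^G$ is a homotopy equivalence. Restricted to forests with at least two roots, it treats $C^-$.
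\end{proof}

The next lemma is a version for multigraphs of a shellability theorem of \cite{Koz}.

\begin{lem}\label{shell}
Consider a directed multigraph with $\nu$ nodes, having a node $z$ such that every other node $j$ has an arc $\alpha_j$ to $z$. The sets of arcs without directed cycles, and with at most one arc leaving each node, form a shellable complex of dimension $\nu-2$.
\end{lem}

\begin{proof}
A face is a rooted forest. If $j$ is the root of a component which does not contain $z$, we can add $\alpha_j$. The facets are therefore spanning trees. For a facet $T$, let $\rho(T)$ be the set of its arcs other than the $\alpha_j$. We recover $T$ from $\rho(T)$ by making all these additions. Order the facets by increasing $|\rho(T)|$. A face of $T$ which contains $\rho(T)$ lies in no earlier facet. A face which misses an arc $a\in\rho(T)$ lies in the earlier facet obtained from $T-\{a\}$ by adding one $\alpha_j$. This order is thus a shelling.
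\end{proof}

\subsection{Homotopy type of the fixed subposets}

We use the convention that $A/\emptyset$ is $A$ with a disjoint base point. The sphere of dimension $-1$ is empty, and a wedge of no spheres is a point.

\begin{thm}\label{spheres}
Let $|V|\geq3$.
\begin{enumerate}
\item Let $r\in V$ and $U=V-\{r\}$. Then $|\oHT(V)|$ is $\sym_U$-equivariantly homotopy equivalent to $\Delta(U)/\Delta^-(U)$. This space is the wedge, over the rooted trees on $U$, of the simplex on the arcs of the tree modulo its boundary.
\item For every group $G$ acting on $V$, the poset $\oHT(V)^G$ is homotopy equivalent to a wedge of $|\cP(G,V)|$ spheres. Their dimension is $|V/G|-3$ if $f>0$. It is $|V/G|-\kappa-1$ if $f=0$, where $\kappa$ is the number of conjugacy classes of subgroups which are maximal among the stabilizers of vertices. In all cases, the reduced Euler characteristic is $(-1)^{|V/G|-1}\cP(G,V)$.
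\end{enumerate}
\end{thm}

Recall that $\cP(G,V)$ vanishes for $f=1$ and is the product \eqref{Pproduct} otherwise.

\begin{proof}
(1) Let $G\leq\sym_U$, and let $r$ play the role of $\#$. Let $J(V)$ be the upper ideal of hypertrees in which $r$ lies in at least two edges. It contains the tree $\theta$ in which $r$ is joined to all other vertices. By Lemma \ref{intervals}, we have $\pi_r(\tau\wedge\theta)=\pi_r(\tau)$. The inequalities $\tau\geq\tau\wedge\theta\leq\theta$ therefore take place in $J(V)^G$, and this poset is contractible by (T1).

Set $Q=J(V)\cup\Hol^-(U)$. We apply (T2) to the inclusion $J(V)^G\subseteq Q^G$. The elements of $J(V)^G$ above $\tau$ form a cone if $\tau\in J(V)^G$. If $\tau\in\Hol^-(U)^G$ has hollow edge $e$, they form the product of $J(e)^G$ and a poset with a minimum, by Lemma \ref{intervals}(4). This product is contractible since $|e|\geq3$. Hence $Q^G$ is contractible.

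The complement of $Q$ in $\oHT(V)$ consists of the hollow hypertrees whose hollow edge has size two, and it is an upper ideal. So $Q$ and $\Hol(U)$ are lower ideals, with union $\oHT(V)$ and intersection $\Hol^-(U)$. We obtain equivariant maps
\[
|\oHT(V)|\longrightarrow|\oHT(V)|/|Q|=|\Hol(U)|/|\Hol^-(U)|\longrightarrow\Delta(U)/\Delta^-(U).
\]
On the fixed points of any $G$, the first collapses a contractible subcomplex, and the second is a homotopy equivalence by Proposition \ref{holforest}. We conclude by (T4).

(2) Suppose that $f>0$, and choose $r$ fixed. By (1), there is one sphere for each invariant rooted tree on $U$, that is, $\cP(G,V)$ spheres. Such a tree has $|V/G|-2$ orbits of arcs, so its sphere has dimension $|V/G|-3$.

Suppose that $f=0$. Adding $\#$ to the unique stable edge is a bijection from $\oHT(V)^G$ to $\Hol(V)^G$. Its inverse deletes $\#$, which leaves an edge of size at least two because no vertex is fixed. The inverse clearly preserves the order. If $\tau\leq\tau'$, the stable edge of $\tau'$ lies in a unique edge of $\tau$, which is then stable. So the bijection is an isomorphism of posets, and Proposition \ref{holforest} gives $|\oHT(V)^G|\simeq\Delta(V)^G$.

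The space $\Delta(V)^G$ is the simplicial complex of invariant forests, whose vertices are orbits of arcs. By Lemma \ref{types}, it is the join of complexes $\Delta_H$, one for each type $H$ occurring in $V$. To describe $\Delta_H$, choose vertices $w_1,\dots,w_{n_H}$ with stabilizer $H$, one in each orbit of this type. Form a multigraph with nodes $1,\dots,n_H$, and an extra node $0$ if $f_H>s_H$. For each $i\geq1$ and each $v\in V^H$ outside the orbit of $w_i$, draw an arc from $i$ to $j$ if $v$ is in the orbit of $w_j$, and to $0$ if $G_v\neq H$. Then $\Delta_H$ is the complex of Lemma \ref{shell}, with $z=0$ if this node exists and $z=1$ otherwise.

The node $0$ is missing exactly when $H$ is a maximal stabilizer. Thus $\Delta_H$ is shellable of dimension $n_H-2$ in that case, and $n_H-1$ otherwise. By (T5), the join is a wedge of spheres of dimension $|V/G|-\kappa-1$. Finally, in an invariant forest the numbers of orbits of arcs and of roots add up to $|V/G|$. By Definition \ref{defP}, the reduced Euler characteristic is $(-1)^{|V/G|-1}\cP(G,V)$. This gives the number of spheres.
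\end{proof}

For $|V|=n$ and the trivial group, we find $(n-1)^{n-2}$ spheres of dimension $n-3$. By (T6), the trace of a permutation $\sigma$ on their homology is $\operatorname{sgn}(\sigma)\,\cP(\langle\sigma\rangle,V)$. The homology is thus $\widehat{\prelie}$ twisted by the sign, as conjectured in \cite{ChHyp} and first proved in \cite{OgHom}.

\section{Reminder on poset topology}\label{reminder}

We write $|P|$ for the realization of the order complex of a finite poset $P$. If $G$ acts on $P$, then $|P|^G=|P^G|$. We have used the following facts; see \cite{Bjo} for (T1), (T2) and (T5).

\begin{itemize}
\item[(T1)] Two order-preserving maps $\varphi$ and $\psi$ with $\varphi\leq\psi$ are homotopic.
\item[(T2)] (Quillen's fibre lemma.) An order-preserving map $\varphi:P\to Q$ is a homotopy equivalence if $\varphi^{-1}(Q_{\geq y})$ is contractible for every $y\in Q$.
\item[(T3)] (Gluing, \cite[\S4.G]{Hat}.) Let $A=\bigcup A_i$ and $B=\bigcup B_i$ be finite covers of compact polyhedra by subpolyhedra. Let $\varphi:A\to B$ send each $A_i$ to $B_i$. If $\varphi$ is a homotopy equivalence from $\bigcap_{i\in I}A_i$ to $\bigcap_{i\in I}B_i$ for every non-empty $I$, then it is a homotopy equivalence.
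\item[(T4)] (\cite[Chapter II]{Bre}.) An equivariant map of $G$-CW complexes is an equivariant homotopy equivalence if it is a homotopy equivalence on the fixed points of every subgroup.
\item[(T5)] A join of pure shellable complexes is pure and shellable. A pure shellable complex of dimension $d$ is homotopy equivalent to a wedge of $d$-spheres.
\item[(T6)] (Hopf trace formula.) For an automorphism $\sigma$ of $P$, the alternating sum of its traces on reduced rational homology is the reduced Euler characteristic of $|P^\sigma|$.
\end{itemize}

\end{document}
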